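\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The Tanaka--Meyer formula for $p$-Brownian motion]{A short proof of the Tanaka--Meyer formula\\ for $p$-Brownian motion}
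\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Braun's Tanaka--Meyer formula for the radial part of $p$-Brownian motion and of the Leibenson process. It covers every center, every dimension, and the full range of parameters, and it involves no integration against the Barenblatt density. In dimension at least two, the formula follows by monotone convergence from a smoothing of the distance whose Laplacians increase. In dimension one, the local time at the starting point vanishes because the singular term is controlled by the drift of the process itself. The same smoothing also yields the expected local time at any other point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aims}
This note concerns the distance of \emph{$p$-Brownian motion} from a fixed point. That process was constructed by Barbu--Rehmeier--R\"ockner \cite{BRR}. It is the case $m=1$ of the \emph{Leibenson process} of Barbu--Grube--Rehmeier--R\"ockner \cite{BGRR}, which solves a McKean--Vlasov SDE and whose marginal densities are the Barenblatt solution of
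\[
\frac{\partial}{\partial t}u=\Delta_p u^m\quad\text{in }(0,\infty)\times\R^d.
\]
Braun \cite{Braun} recently found the semimartingale decomposition of its radial part. His formula shows that no local time accumulates at the starting point, even on the real line. Our aim is to derive this formula directly from It\^o's formula and the monotone and dominated convergence theorems. The theorems in \S\ref{Sub:Main} are his, and our contribution is their proof.

\subsection{Earlier work}\label{Sub:Earlier}
The classical way to decompose a radial process is to apply It\^o's formula to a smoothed distance and then remove the smoothing; for Brownian motion, see Karatzas--Shreve \cite[Prop.~3.3.21]{KS}. The first order terms converge readily. The difficulty is the second order term, in which the diffusivity is multiplied by a quantity as singular as $1/r$, where $r$ is the distance to the center. For the Leibenson process, the diffusivity itself vanishes or blows up at the starting point when $p\neq 2$.

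The only earlier proof we know is that of \cite{Braun}. It uses the smoothing $\sqrt{r^2+\eps^2}$ and estimates the two parts of its Laplacian in expectation, using the explicit marginals. In the centered case \cite[Thm.~3.5]{Braun}, this takes an inverse moment bound, a splitting of a time--radius integral into three regions, and several case distinctions for the resulting exponents. Other centers in dimension at least two need a second set of estimates \cite[Thm.~3.7]{Braun}. One could avoid the three regions by noting $\eps^2(r^2+\eps^2)^{-3/2}\leq 1/r$, but the inverse moment bounds would remain. The proof below needs none of these estimates.

We keep the classical scheme, and we treat the first order terms and the driving Brownian motion essentially as in \cite[Prop.~3.4]{Braun}. The smoothing we choose is known in robust statistics as the ``Fair'' function. In dimension one, we use that a semimartingale $Z$ has no local time at zero if $1/|Z|$ is integrable against its quadratic variation. This is an instance of a criterion of Le Gall \cite{LeGall}, cf.~Revuz--Yor \cite[\S IX.3]{RY}; here it takes one line, which we include.

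\subsection{Main results}\label{Sub:Main}
As in \cite{Braun}, the parameters $d\in\N$, $p\in(1,\infty)$, and $m>0$ satisfy
\begin{equation}\label{Eq:ranges}
m(p-1)>1,\qquad dp>d+1.
\end{equation}
Let $w^x$ be the Barenblatt solution issuing from $x\in\R^d$, let $R(t)$ be the radius of its support at time $t$, and define the \emph{diffusivity}
\begin{equation}\label{Eq:alpha}
\alpha^x:=m^{p-1}\,|\nabla w^x|^{p-2}\,(w^x)^{(m-1)(p-1)}.
\end{equation}
Let $X$ be any probabilistically weak solution, on a stochastic basis $(\Omega,\F,\F_\bullet,\PP^x)$, of
\begin{equation}\label{Eq:SDE}
\rmd X_t=\sqrt{2\alpha^x(t,X_t)}\dd W_t+\nabla\alpha^x(t,X_t)\dd t,\qquad \mathrm{Law}\,X_t=w^x(t,y)\dd y.
\end{equation}
These notions are recalled in \S\ref{Sec:Prelim}. For a center $o\in\R^d$, we write $r^o(y):=|y-o|$.

The first statement is the main theorem \cite[Thm.~1.1]{Braun}.

\begin{theorem}[Centered Tanaka--Meyer formula]\label{Th:Centered}
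Suppose \eqref{Eq:ranges} holds and $x=o$. Then, for a real standard $\F_\bullet$-Brownian motion $B$,
\[
\rmd r^o(X_t)=\sqrt{2\alpha^o(t,X_t)}\dd B_t+\Div[\alpha^o\,\nabla r^o](t,X_t)\dd t\quad\PP^o\text{-a.s.}
\]
The drift is a.s.\ absolutely integrable on $[0,t]$ for every $t>0$.
\end{theorem}

We prove it together with its extension to all centers, cf.~\cite[Thm.~3.13]{Braun}.

\begin{theorem}[Tanaka--Meyer formula for arbitrary center]\label{Th:General}
Suppose \eqref{Eq:ranges} holds and let $x,o\in\R^d$. There are a real standard $\F_\bullet$-Brownian motion $B$ and a continuous, adapted, nondecreasing process $L^o$ with $L^o_0=0$ such that
\begin{equation}\label{Eq:Tanaka}
\rmd r^o(X_t)=\sqrt{2\alpha^x(t,X_t)}\dd B_t+\Div[\alpha^x\,\nabla r^o](t,X_t)\dd t+\rmd L_t^o\quad\PP^x\text{-a.s.}
\end{equation}
The drift is a.s.\ absolutely integrable on $[0,t]$ for every $t>0$, so $r^o\circ X$ is a semimartingale. If $d\geq 2$ or $x=o$, then $L^o=0$.
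\end{theorem}

In the remaining case $L^o$ is nontrivial. This follows from the next formula \cite[Thm.~1.3]{Braun}, which is not used in the proofs of the previous two theorems.

\begin{theorem}[Expected local time]\label{Th:Mean}
Suppose \eqref{Eq:ranges} holds with $d=1$. For all $x,o\in\R$ and $t\geq 0$,
\[
\EE^x[L_t^o]=2\int_0^t\alpha^x(s,o)\,w^x(s,o)\dd s.
\]
This number is positive if and only if $0<|o-x|<R(t)$.
\end{theorem}

\subsection{Strategy}
The proof rests on two identities.
\begin{itemize}
\item The function $r-\eps\log(1+r/\eps)$ has Laplacian $u(d-u)/r$, where $u:=r/(r+\eps)$. As $\eps$ decreases to $0$, $u$ increases to $1$. If $d\geq 2$, the Laplacians therefore \emph{increase} to $(d-1)/r$, and monotone convergence applies whatever the diffusivity is. The integrability of the singular drift comes out as a conclusion.
\item If $d=1$, these Laplacians tend to $0$ and are bounded by $1/r$. The radial profile $a$ of the diffusivity satisfies $(2-q)\,a/r=a_r+\mathrm{const}\cdot r/t$, where $q:=p/(p-1)<2$. In the centered case, $a/r$ is thus integrable along the paths, simply because the drift of \eqref{Eq:SDE} is. Dominated convergence applies.
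\end{itemize}

\section{Preliminaries}\label{Sec:Prelim}

From now on, \eqref{Eq:ranges} is in force and $x,o\in\R^d$ are fixed. We put $\sgn z:=z/|z|$ for $z\in\R^d\setminus\{0\}$ and $\sgn 0:=0$.

\subsection{Barenblatt solution}
Consider the positive constants
\[
q:=\frac{p}{p-1},\quad \delta:=m(p-1)-1,\quad \beta:=p+d\delta,\quad \gamma:=\frac{p-1}{\delta},\quad \kappa:=\frac{\delta}{mp}\,\beta^{-1/(p-1)}.
\]
The Barenblatt solution is $w^x(t,y):=U(t,|y-x|)$, where
\begin{equation}\label{Eq:U}
U(t,r):=t^{-d/\beta}\big[C-\kappa\,t^{-q/\beta}r^q\big]_+^\gamma=\kappa^\gamma\,t^{-1/\delta}\big[R(t)^q-r^q\big]_+^\gamma .
\end{equation}
Here $C>0$ makes $w^x(t,\cdot)$ a probability density, $R(t):=(C/\kappa)^{1/q}\,t^{1/\beta}$, and the second equality uses $d+q\gamma=\beta/\delta$. Formula \eqref{Eq:alpha} defines a smooth positive function on $\{(t,y):0<|y-x|<R(t)\}$. Outside this set we let $\alpha^x$ and $\nabla\alpha^x$ be zero. By \eqref{Eq:Null} below, this convention does not affect the SDE.

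\subsection{Associated McKean--Vlasov SDE}
We use the solution concept of \cite[Def.~2.2]{Braun}, which comes from \cite{BGRR}. Existence under \eqref{Eq:ranges} is shown in \cite{BGRR}.

\begin{definition}[Probabilistically weak solution]\label{Def:Sol}
Let $(\Omega,\F,\F_\bullet,\PP^x)$ satisfy the usual conditions and carry a standard $\F_\bullet$-Brownian motion $W$ on $\R^d$. Let $X$ be a continuous adapted process in $\R^d$, and set
\[
A_t:=\alpha^x(t,X_t),\qquad V_t:=\nabla\alpha^x(t,X_t).
\]
We call $X$ a \emph{probabilistically weak solution} to \eqref{Eq:SDE} if for every $t>0$, $X_t$ has density $w^x(t,\cdot)$,
\begin{equation}\label{Eq:Int}
\EE^x\Big[\int_0^t\big(A_s+|V_s|\big)\dd s\Big]<\infty,
\end{equation}
and $X_t=X_0+\int_0^t\sqrt{2A_s}\dd W_s+\int_0^tV_s\dd s$ a.s.
\end{definition}

Since each $X_s$ with $s>0$ has density $w^x(s,\cdot)$, Fubini's theorem shows that a.s.,
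\begin{equation}\label{Eq:Null}
X_s\neq o\quad\text{and}\quad 0<|X_s-x|<R(s)\qquad\text{for a.e. }s>0.
\end{equation}
In particular, $X_0=x$ by continuity. Theorems \ref{Th:Centered} and \ref{Th:General} use the marginal laws only through \eqref{Eq:Null}.

\subsection{Radial representation of the diffusivity}
Write $\alpha^x(t,y)=a(t,|y-x|)$, and let a subscript $r$ denote the radial derivative. The first formula below also appears, in another form, in the proof of \cite[Lem.~2.7]{Braun}.

\begin{lemma}[Diffusivity and drift]\label{Le:a}
There is a constant $k>0$ such that for $0<r<R(t)$,
\begin{equation}\label{Eq:a}
a(t,r)=\frac{k}{t}\big[R(t)^q\,r^{2-q}-r^2\big].
\end{equation}
Consequently,
\begin{equation}\label{Eq:Euler}
(2-q)\,\frac{a(t,r)}{r}=a_r(t,r)+kq\,\frac{r}{t}.
\end{equation}
\end{lemma}

\begin{proof}
Put $D:=R(t)^q-r^q$. By \eqref{Eq:U}, $|U_r|=\gamma q\,r^{q-1}U/D$ and $U^\delta=\kappa^{p-1}D^{p-1}/t$. Since $(q-1)(p-2)=2-q$ and $(p-2)+(m-1)(p-1)=\delta$,
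\[
a=m^{p-1}(\gamma q)^{p-2}\,r^{2-q}\,D^{2-p}\,U^\delta=(m\kappa)^{p-1}(\gamma q)^{p-2}\,\frac{r^{2-q}D}{t}.
\]
This is \eqref{Eq:a}. Differentiating in $r$ gives \eqref{Eq:Euler}.
\end{proof}

\section{Radial process and Tanaka--Meyer semimartingale decomposition}

Set $Z:=X-o$, so that $r^o\circ X=|Z|$. Our task is to identify the continuous adapted process
\begin{equation}\label{Eq:K}
K_t:=|Z_t|-|Z_0|-\int_0^t\sgn Z_s\cdot\rmd Z_s.
\end{equation}

\subsection{It\^o formula for approximate radial process}
For $\eps>0$, let
\[
u_s^\eps:=\frac{|Z_s|}{|Z_s|+\eps}\in[0,1).
\]
By \eqref{Eq:Null}, a.s.\ we have $u_s^\eps\uparrow 1$ as $\eps\downarrow 0$ for a.e.\ $s>0$.

\begin{lemma}[Approximation]\label{Le:Ito}
For every $t\geq 0$,
\[
K_t^\eps:=\int_0^t u_s^\eps\,(d-u_s^\eps)\,\frac{A_s}{|Z_s|}\dd s\longrightarrow K_t\quad\text{in }L^1(\PP^x)\text{ as }\eps\downarrow 0.
\]
\end{lemma}

\begin{proof}
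Let $f_\eps(z):=|z|-\eps\log(1+|z|/\eps)$. For $z\neq 0$,
\[
\nabla f_\eps(z)=\frac{z}{|z|+\eps},\qquad \nabla^2f_\eps(z)=\frac{\mathrm{Id}}{|z|+\eps}-\frac{z\otimes z}{|z|\,(|z|+\eps)^2}.
\]
Both expressions extend continuously to the origin, so $f_\eps\in C^2(\R^d)$. In terms of $u:=|z|/(|z|+\eps)$, they give $\nabla f_\eps(z)=u\sgn z$ and $\Delta f_\eps(z)=u(d-u)/|z|$. As $\rmd[Z^i,Z^j]_s=2A_s\,1_{\{i=j\}}\dd s$, It\^o's formula and \eqref{Eq:Null} yield
\[
K_t^\eps=f_\eps(Z_t)-f_\eps(Z_0)-\int_0^t u_s^\eps\sgn Z_s\cdot\rmd Z_s.
\]
We compare this with \eqref{Eq:K}. We have $0\leq f_\eps(z)\leq|z|$ and $f_\eps(z)\to|z|$, and $Z_t$ is integrable by \eqref{Eq:Int}. Hence the first two terms converge in $L^1$. By It\^o's isometry, the $L^1$-distance of the two integrals is at most
\[
\EE^x\Big[\int_0^t2(1-u_s^\eps)^2A_s\dd s\Big]^{1/2}+\EE^x\Big[\int_0^t(1-u_s^\eps)\,|V_s|\dd s\Big].
\]
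This tends to zero by \eqref{Eq:Int} and dominated convergence.
\end{proof}

\subsection{Dimension at least two, arbitrary center}

\begin{proposition}[Monotone limit]\label{Pr:Two}
If $d\geq 2$, then a.s., for every $t\geq 0$,
\[
K_t=(d-1)\int_0^t\frac{A_s}{|Z_s|}\dd s.
\]
In particular, the integral is finite.
\end{proposition}

\begin{proof}
Since $d\geq 2$, the function $u\mapsto u(d-u)$ increases on $[0,1]$ from $0$ to $d-1$. By monotone convergence, $K_t^\eps$ tends a.s.\ to the right-hand side, a priori in $[0,\infty]$. By Lemma \ref{Le:Ito}, this limit a.s.\ equals the finite number $K_t$, simultaneously for all rational $t$. The right-hand side is therefore finite and continuous in $t$, and the identity extends to all $t$.
\end{proof}

\subsection{Dimension one, centered case}

\begin{proposition}[Dominated limit]\label{Pr:One}
If $d=1$ and $x=o$, then a.s., $K_t=0$ for every $t\geq 0$.
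\end{proposition}

\begin{proof}
Here \eqref{Eq:ranges} gives $p>2$, that is, $q<2$. Since $x=o$, we have $A_s=a(s,|Z_s|)$ and $|V_s|=|a_r(s,|Z_s|)|$ for a.e.\ $s$. By \eqref{Eq:Euler} and \eqref{Eq:Null},
\[
(2-q)\int_0^t\frac{A_s}{|Z_s|}\dd s\leq\int_0^t|V_s|\dd s+kq\int_0^t\frac{R(s)}{s}\dd s\quad\text{a.s.}
\]
The right-hand side is a.s.\ finite by \eqref{Eq:Int} and because $R(s)$ is a multiple of $s^{1/\beta}$. The factor $u_s^\eps(1-u_s^\eps)$ lies in $[0,1]$ and tends to zero, so $K_t^\eps\to 0$ a.s.\ by dominated convergence. Lemma \ref{Le:Ito} and the continuity of $K$ finish the proof.
\end{proof}

\subsection{Summary and comparison with Euclidean Brownian motion}

\begin{proof}[Proof of Theorems \ref{Th:Centered} and \ref{Th:General}]
The continuous local martingale
\[
B_t:=\int_0^t\sgn Z_s\cdot\rmd W_s
\]
has quadratic variation $t$ by \eqref{Eq:Null}. By L\'evy's characterization, it is a standard $\F_\bullet$-Brownian motion. Definition \eqref{Eq:K} now reads
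\[
\rmd r^o(X_t)=\sqrt{2A_t}\dd B_t+V_t\cdot\sgn Z_t\dd t+\rmd K_t.
\]
At the times in \eqref{Eq:Null}, both $\alpha^x(t,\cdot)$ and $r^o$ are smooth near $X_t$, and the product rule gives
\[
\Div[\alpha^x\,\nabla r^o](t,X_t)=V_t\cdot\sgn Z_t+(d-1)\,\frac{A_t}{|Z_t|}.
\]
If $d\geq 2$, Proposition \ref{Pr:Two} thus yields \eqref{Eq:Tanaka} with $L^o:=0$. If $d=1$, then \eqref{Eq:Tanaka} holds with $L^o:=K$. This continuous process is nondecreasing by Lemma \ref{Le:Ito}, since each $K^\eps$ is, and it vanishes for $x=o$ by Proposition \ref{Pr:One}. The drift is absolutely integrable by \eqref{Eq:Int} and, if $d\geq2$, Proposition \ref{Pr:Two}.
\end{proof}

\begin{remark}[Effective dimension]
Let $x=o$ and $N:=d+2-q$. By \eqref{Eq:Euler}, Theorem \ref{Th:Centered} takes the Bessel-type form
\[
\rmd|Z_t|=\sqrt{2A_t}\dd B_t+(N-1)\,\frac{A_t}{|Z_t|}\dd t-kq\,\frac{|Z_t|}{t}\dd t.
\]
The hypothesis $dp>d+1$ is equivalent to $N>1$, the range in which the Bessel process of dimension $N$ solves its usual equation without a reflection term. Euclidean Brownian motion corresponds formally to $q=2$ and $N=d$. On the line it sits at the excluded value $N=1$, in accordance with its nontrivial local time at the starting point.
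\end{remark}

\subsection{Application to the local time}

\begin{proof}[Proof of Theorem \ref{Th:Mean}]
Fix $t$ and set $G(y):=\int_0^t\alpha^x(s,y)\,w^x(s,y)\dd s$. Since $q<2$, \eqref{Eq:a} shows that $\alpha^x(s,\cdot)$ is continuous on $\R$ and bounded by $kR(s)^2/s$. Moreover, $w^x(s,\cdot)$ is continuous and bounded by $C^\gamma s^{-1/\beta}$. Their product is at most a constant times $s^{-1+1/\beta}$, so $G$ is bounded and continuous, as in \cite[Lem.~3.10]{Braun}. By Tonelli's theorem and the substitution $y=o+\eps v$,
\[
\EE^x[K_t^\eps]=\int_\R\frac{\eps\,G(y)}{(|y-o|+\eps)^2}\dd y=\int_\R\frac{G(o+\eps v)}{(1+|v|)^2}\dd v\longrightarrow 2G(o).
\]
The left-hand side tends to $\EE^x[L_t^o]$ by Lemma \ref{Le:Ito}. Finally, the integrand defining $G(o)$ is positive exactly when $0<|o-x|<R(s)$, which gives the last claim.
\end{proof}

\begin{remark}[Identification of $L^o$]
For $d=1$, \eqref{Eq:K} is Tanaka's formula, which defines the semimartingale local time of $X$ at $o$ \cite[Thm.~VI.1.2]{RY}. The value assigned to $\sgn 0$ is irrelevant by \eqref{Eq:Null}. Hence $L^o$ is indistinguishable from the local time considered in \cite{Braun}.
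\end{remark}

\end{document}
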